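\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\nh}{\nabla_H}
\newcommand{\dv}{\operatorname{div}_H}
\newcommand{\ds}{\partial_\sigma}
\newcommand{\TT}{\mathcal T}


\begin{document}

\title[Primitive Equations with Variable Lateral Viscosity]
{Global Well-posedness of the 3D Primitive Equations over Topography
with Variable Lateral Viscosity and No Vertical Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D primitive equations of the ocean over an arbitrary smooth
bottom, when momentum and heat are mixed only along a prescribed family of
surfaces that joins the lid to the bottom. The eddy coefficients are
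uniformly elliptic matrices, Lipschitz in space and measurable in time, and
their variation may be arbitrarily large. We prove that there is a unique
global strong solution for all initial data in a class containing $H^2$.
The result is new already for a flat bottom and a horizontal viscosity that
depends only on depth. In that case the surface pressure contains a viscous
term of top order. We control it by an energy estimate that gains one
horizontal derivative and loses one vertical derivative, in a norm for which
multiplication by the viscosity is coercive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The primitive equations describe a thin layer of fluid in hydrostatic
balance, and they are the dynamical core of ocean circulation models. In
these models the turbulent mixing is predominantly lateral, and the lateral
eddy coefficients vary with position and with depth. Over a sloping bottom
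the mixing is often taken along surfaces that follow the terrain, see, e.g.,
Griffies \cite{GRIF} and Mellor and Blumberg \cite{MB}.

Let $M=\mathbb R^2/\mathbb Z^2$, and let the fluid occupy the region
$-d(x)<z<0$, $x\in M$, where the depth $d$ is smooth and positive. We write
the mixing surfaces as $z=-\zeta(x,\sigma)$, $0\leq\sigma\leq1$, where
\begin{equation}\label{zeta}
\zeta\in C^\infty(M\times[0,1]),\quad \zeta|_{\sigma=0}=0,\quad
\zeta|_{\sigma=1}=d,\quad h:=\ds\zeta>0 .
\end{equation}
In the coordinates $(x,\sigma)\in\Omega:=M\times(0,1)$, the primitive
equations with only lateral dissipation read
\begin{gather}
\partial_tv+(v\cdot\nh)v+w\ds v+fv^\perp+\nh p_s+G(T)
   =h^{-1}\dv(hA\nh v),\label{eqv}\\
\dv(hv)+\ds(hw)=0,\label{eqw}\\
\partial_tT+v\cdot\nh T+w\ds T=h^{-1}\dv(hK\nh T).\label{eqT}
\end{gather}
The unknowns are the horizontal velocity $v=(v^1,v^2)$, the material
derivative $w$ of $\sigma$, the temperature $T$, and the surface pressure
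$p_s=p_s(x,t)$. The operators $\nh$, $\dv$ and $\Delta_H$ act on $x$ at
fixed $\sigma$, and the viscous operator acts on each component of $v$. The
Coriolis parameter is $f\in L^\infty(M)$, and $v^\perp=(-v^2,v^1)$. The
hydrostatic relation $\partial_zp=T$ has been integrated, which gives
\begin{equation}\label{G}
G(T)=T\nh\zeta-\nh\int_0^\sigma T\ds\zeta\,d\sigma' .
\end{equation}
The eddy viscosity $A$ and the eddy diffusivity $K$ are given real
$2\times2$ matrices, not necessarily symmetric. We assume that, for some
$\lambda>0$,
\begin{equation}\label{AK}
A,K\in L^\infty(0,\infty;W^{1,\infty}(\Omega)),\qquad
A\xi\cdot\xi\geq\lambda|\xi|^2,\quad K\xi\cdot\xi\geq\lambda|\xi|^2
\quad(\xi\in\mathbb R^2).
\end{equation}

The mathematical theory of the primitive equations with dissipation in all
directions goes back to Lions, Temam and Wang \cite{LTWA,LTWB}. Global strong
solutions in three dimensions were obtained by Cao and Titi \cite{CT} and by
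Kobelkov \cite{KOB}. Kukavica and Ziane \cite{KZ} allowed a varying bottom,
and Hieber and Kashiwabara \cite{HK} developed an $L^p$ theory. Variable
viscosities appear in the work of Agresti, Hieber, Hussein and Saal
\cite{AHHS} on the fully viscous stochastic system. There the horizontal
components of the transport noise, which produce a horizontal viscosity
through the It\^o correction, are assumed to be independent of depth. A
horizontal thermal diffusion adapted to the topography has recently been
studied by Wang and Ziane \cite{WZ}.

Without any viscosity, smooth solutions can blow up \cite{CINT,WONG}. Cao,
Li and Titi \cite{CLT16} proved that a horizontal viscosity and a horizontal
diffusivity suffice for global well-posedness in $H^2$. They later treated
data near $H^1$ \cite{CLT17} and vertical diffusivity \cite{CLT20}, see also
\cite{CLTW}. Hussein, Saal and Wrona \cite{HSW} included lateral walls, and
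Saal and Slav\'ik \cite{SS} included noise.

All of these results without vertical viscosity concern a constant viscosity
and a flat bottom. To our knowledge, global existence has remained open even
for a flat bottom and a viscous term $\nu(z)\Delta_Hv$. The obstacle is the
pressure. If $\nu$ is constant, the vertical average of $\nu\Delta_Hv$ is
divergence free, so that the viscous term is absent from the elliptic
equation for $p_s$. If $\nu$ depends on $z$, then $\nh p_s$ contains the
gradient part of the average of $\nu\Delta_Hv$, which is of top order. An
$L^2$ estimate of $\Delta_Hv$ requires a bound on $\partial_zv$. In the
absence of vertical viscosity, that bound requires control of
$\|v\|_{L^\infty}$, which in turn requires a bound on $\nh p_s$. The usual
sequence of estimates therefore becomes circular.

Our purpose is to resolve this problem for the general system
\eqref{eqv}--\eqref{eqT}, with the boundary and initial conditions
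\begin{equation}\label{BC}
w|_{\sigma=0,1}=0,\qquad (v,T)|_{t=0}=(v_0,T_0).
\end{equation}
No condition is imposed on $v$ or $T$ at the lid or at the bottom. Writing
$\bar g=\int_0^1g\,d\sigma$, equation \eqref{eqw} and the boundary condition
on $w$ are equivalent to
\begin{equation}\label{w}
w=-\frac1h\int_0^\sigma\dv(hv)\,d\sigma',\qquad \dv\overline{hv}=0 .
\end{equation}

We denote the norms of $L^q(\Omega)$ and $L^q(M)$ by $\|\cdot\|_q$ and
$\|\cdot\|_{q,M}$. We put $U=(v,T)$, and measure the initial data by
\[
\|U\|_X=\|U\|_{H^1(\Omega)}+\|U\|_\infty+\|\ds U\|_4 .
\]
The space $X$ of functions for which this norm is finite contains
$H^2(\Omega)$.

\begin{definition}\label{def}
A strong solution of \eqref{eqv}--\eqref{eqT}, \eqref{BC} on
$\Omega\times(0,\TT)$ is a pair $U=(v,T)$ with the following properties.

(i) It has the regularity
\begin{gather*}
U\in L^\infty(0,\TT;H^1(\Omega))\cap C([0,\TT];L^2(\Omega)),\qquad
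\ds U\in L^\infty(0,\TT;L^4(\Omega)),\\
\nh U\in L^2(0,\TT;H^1(\Omega)),\qquad
\partial_tU\in L^2(0,\TT;L^2(\Omega)).
\end{gather*}

(ii) It takes the initial data and satisfies \eqref{w}, and \eqref{eqv} and
\eqref{eqT} hold a.e.\ for some $p_s\in L^2(0,\TT;H^1(M))$.

The solution is called global if this holds for every $\TT<\infty$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm1}
Assume \eqref{zeta} and \eqref{AK}. Let $U_0=(v_0,T_0)\in X$ satisfy
$\dv\overline{hv_0}=0$. Then \eqref{eqv}--\eqref{eqT}, \eqref{BC} has a
unique global strong solution $U$. If $\tilde U$ is the solution with data
$\tilde U_0$, then
\begin{equation}\label{stab}
\sup_{0\leq t\leq\TT}\|U-\tilde U\|_2\leq C\|U_0-\tilde U_0\|_2,
\end{equation}
where $C$ depends only on $\TT$, the coefficients, and the $X$ norms of the
data.
\end{theorem}

The new ingredient is an estimate of $\nh p_s$ in $L^2(M\times(0,\TT))$ that
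uses no vertical derivative of the solution. It rests on two observations.
First, the pressure sees $\nh^2v$ only through averages against Lipschitz
functions of $\sigma$. It is therefore enough to bound $\nh^2v$ in a norm of
order $-1$ in $\sigma$. Second, in such a norm the vertical advection
$\ds(hwv)$ costs only $\|wv\|_2$, and the same norm of $\nh^2v$ controls
$\nh w$ in $L^2$. The standard norm of order $-1$ is not suitable, because
multiplication by $A$ need not be coercive in it. We use the norm generated
by $(h-\delta^2\ds^2)^{-1}$. For small $\delta$ it makes $A$ coercive, and
the weight $h$ preserves the orthogonality of the pressure. The resulting
inequality closes together with the $L^4$ estimate of $v$.

Once the pressure is controlled, we follow the method of Cao, Li and Titi
\cite{CLT16}: we show that $\|v\|_q\leq C\sqrt q$, and apply their
logarithmic Sobolev inequality. This method has its roots in the work of
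Brezis and Gallou\"et \cite{BG} and of Cao and Wu \cite{CW}. The class of
data, and the Gronwall argument with the dissipation inside the logarithm,
come from \cite{CLT17,LT}. Coupling an $L^4$ estimate to a bound on the
pressure gradient is an idea used in \cite{HK}. One further point needs
care. The topography couples $\ds v$ to $\ds T$, and we estimate the two by
a single quartic functional that is dissipated although $A\neq K$.

Taking $\zeta=\sigma$ in Theorem \ref{thm1} gives the following special case.

\begin{theorem}\label{thm2}
On the flat layer $M\times(-1,0)$, consider the primitive equations whose
only dissipative terms are $\dv(\nu\nh v)$ and $\dv(\kappa\nh T)$, where
$\nu(x,z)$ and $\kappa(x,z)$ are Lipschitz functions with positive lower
bounds. Then there is a unique global strong solution for all
$(v_0,T_0)\in H^2$ with $\dv\int_{-1}^0v_0\,dz=0$.
\end{theorem}

\begin{remark}\rm
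(a) The choice $\zeta=\sigma d$ gives the usual sigma coordinates. One can
also take $\zeta=d_1\sigma+(d-d_1)\chi(\sigma)$, where $0<d_1<\min d$ and
$\chi$ is smooth and nondecreasing, with $\chi(1)=1$ and $\chi=0$ on
$[0,\sigma_0]$. Then the mixing is exactly horizontal down to the depth
$d_1\sigma_0$, which can be any depth less than $\min d$.

(b) Some vertical regularity of $A$ is necessary. If $\zeta=\sigma$, $f=0$
and $A=\nu(\sigma)I$, then
$v=(0,e^{-4\pi^2\nu(\sigma)t}\sin2\pi x_1)$, $T=0$ is a solution, and
$\ds v\in L^4$ for $t>0$ only if $\nu\in W^{1,4}$.

(c) We do not treat mixing surfaces that intersect the bottom, viscous terms
that couple the two components of $v$, or coefficients that depend on the
solution.
\end{remark}

Section \ref{sec2} contains some inequalities, the negative norm, and a
regularized system. The pressure estimate and the $L^q$ estimates are proved
in section \ref{sec3}, and the energy inequalities for the first derivatives
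in section \ref{sec4}. In section \ref{sec5} we combine them and prove
Theorem \ref{thm1}. Smooth solutions of the regularized system are
constructed in an appendix, section \ref{sec6}.

The positive constants $C$ and $c$ may change at each occurrence.

\section{Preliminaries}\label{sec2}

For a function $g$ on $\Omega$ we write
\[
N_r(g)=\sup_{0<\sigma<1}\|g(\cdot,\sigma)\|_{r,M},\qquad
[g]=\|g\|_2^{1/2}\big(\|g\|_2+\|\nh g\|_2\big)^{1/2}.
\]

\begin{lemma}\label{lem1}
Whenever the right-hand sides are finite, we have
\begin{gather}
\int_0^1\|g\|_{2,M}\,d\sigma\leq C\big(\|g\|_1+\|\nh g\|_1\big),\qquad
\int_0^1\|g\|_{4,M}^2\,d\sigma\leq C[g]^2,\label{in1}\\
\|g_1g_2g_3\|_1\leq CN_2(g_1)[g_2][g_3],\qquad
\|g_1g_2\|_2\leq CN_4(g_1)[g_2],\label{in2}\\
\|g\|_4^2\leq CN_2(g)\big(\|g\|_2+\|\nh g\|_2\big),\qquad
\|\nh g\|_4^2\leq C\|g\|_\infty\|\nh^2g\|_2 .\label{in3}
\end{gather}
\end{lemma}

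\begin{proof}
For each $\sigma$, use the embedding $W^{1,1}(M)\subset L^2(M)$ and the
Ladyzhenskaya inequality $\|g\|_{4,M}^2\leq C\|g\|_{2,M}\|g\|_{H^1(M)}$.
Integration in $\sigma$ and the H\"older inequality give all the estimates
except the last. The last one follows from
$\int_\Omega|\nh g|^4=-\int_\Omega g\,\dv(|\nh g|^2\nh g)$.
\end{proof}

The next lemma is a special case of \cite[Lemma 2.2]{CLT16}. We include a
short proof.

\begin{lemma}\label{lem2}
For $g\in W^{1,4}(\Omega)$,
\[
\|g\|_\infty\leq C\Big(1+\sup_{q\geq2}\frac{\|g\|_q}{\sqrt q}\Big)
\log^{1/2}\big(e+\|g\|_{W^{1,4}(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Let $N=e+\|g\|_{W^{1,4}(\Omega)}$. By the Morrey inequality, the $C^{1/4}$
norm of $g$ is at most $CN$. Hence $|g|\geq\|g\|_\infty-1$ on a set of
measure at least $cN^{-12}$, and so
$\|g\|_\infty\leq1+(N^{12}/c)^{1/q}\|g\|_q$. Take $q=2\log N$.
\end{proof}

After decreasing $\lambda$, we fix $0<\lambda\leq1\leq\Lambda$ such that
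\begin{equation}\label{S}
\begin{gathered}
h\geq\lambda,\qquad A\xi\cdot\xi\geq\lambda|\xi|^2,\qquad
K\xi\cdot\xi\geq\lambda|\xi|^2,\\
|f|,\ |A|,\ |K|,\ |\nabla_{x,\sigma}A|,\ |\nabla_{x,\sigma}K|\leq\Lambda,\\
|\ds^i\nh^jh|,\ |\ds^i\nh^j\zeta|\leq\Lambda\qquad(i\leq1,\ j\leq2).
\end{gathered}
\end{equation}
Set $\delta=\lambda^{3/2}/\Lambda$. For fixed $x\in M$ and a scalar or
vector valued $g\in L^2(0,1)$, let $\varphi=Rg$ be the solution of
\[
h(x,\cdot)\varphi-\delta^2\varphi''=g,\qquad\varphi'(0)=\varphi'(1)=0 .
\]
The operator $R$ depends on $x$, and it is symmetric and positive. We define
\[
(g_1,g_2)_*=\int_0^1g_1\cdot Rg_2\,d\sigma,\qquad |g|_*^2=(g,g)_*,\qquad
\|g\|_*^2=\int_M|g(x,\cdot)|_*^2\,dx .
\]

\begin{lemma}\label{lem3}
The following hold, with $C=C(\lambda,\Lambda)$.

{\rm(i)} $(h\xi,g)_*=\xi\cdot\bar g$ for every vector $\xi$ independent of
$\sigma$.

{\rm(ii)} $|g|_*\leq C\|g\|_{L^2(0,1)}$, and
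$|\psi'|_*\leq C\|\psi\|_{L^2(0,1)}$ for $\psi\in H^1_0(0,1)$.

{\rm(iii)} $|\bar g|+\|\int_0^\sigma g\,d\sigma'\|_{L^2(0,1)}\leq C|g|_*$.

{\rm(iv)} If $B(\sigma)$ is a matrix with $|B|,|B'|\leq\Lambda$, then
$|Bg|_*\leq C|g|_*$. If also $B\xi\cdot\xi\geq\lambda|\xi|^2$, then
$(Bg,g)_*\geq\frac\lambda2|g|_*^2$.

{\rm(v)} For smooth $g_1,g_2$ on $\overline\Omega$ and $k=1,2$,
\[
\Big|\int_M\big((\partial_kg_1,g_2)_*+(g_1,\partial_kg_2)_*\big)dx\Big|
\leq C\|g_1\|_*\|g_2\|_* .
\]
\end{lemma}

\begin{proof}
Write $\varphi=Rg$ and
$\|\psi\|_\delta^2=\int_0^1(h|\psi|^2+\delta^2|\psi'|^2)d\sigma$. For every
$\psi\in H^1(0,1)$,
\begin{equation}\label{weak}
\int_0^1g\cdot\psi\,d\sigma
=\int_0^1(h\varphi\cdot\psi+\delta^2\varphi'\cdot\psi')\,d\sigma .
\end{equation}
Consequently
$|g|_*=\|\varphi\|_\delta=\sup\{\int_0^1g\cdot\psi\,d\sigma:
\|\psi\|_\delta\leq1\}$. This gives (ii), the bound on $\bar g$ in (iii),
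and the first part of (iv). Part (i) follows from $R(h\xi)=\xi$. The second
bound in (iii) follows from
$\int_0^\sigma g=\int_0^\sigma h\varphi-\delta^2\varphi'$.

Taking $\psi=B^{\top}\varphi$ in \eqref{weak}, we find
\begin{align*}
(Bg,g)_*&=\int_0^1\big(hB\varphi\cdot\varphi
 +\delta^2B\varphi'\cdot\varphi'+\delta^2B'\varphi'\cdot\varphi\big)d\sigma\\
&\geq\Big(\lambda-\frac{\delta\Lambda}{2\sqrt\lambda}\Big)\|\varphi\|_\delta^2
=\frac\lambda2|g|_*^2,
\end{align*}
which completes (iv). Finally, $\partial_kR=-R(\partial_kh)R$, so that
\[
\partial_k(g_1,g_2)_*=(\partial_kg_1,g_2)_*+(g_1,\partial_kg_2)_*
-\int_0^1(\partial_kh)Rg_1\cdot Rg_2\,d\sigma .
\]
The last term is at most $C|g_1|_*|g_2|_*$ in absolute value. Integration
over $M$ gives (v).
\end{proof}

None of our estimates uses the relation $h=\ds\zeta$. We may therefore
regard $h$ and $\zeta$ as independent coefficients. By a \emph{regularized
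system} we mean \eqref{eqv}--\eqref{G}, \eqref{BC} with coefficients
$h,\zeta,f,A,K$ that satisfy \eqref{S}, are even and $2$-periodic in
$\sigma$, and are smooth with bounded derivatives of all orders.

\begin{proposition}\label{loc}
Let $U_0$ be smooth, even and $2$-periodic in $\sigma$, with
$\dv\overline{hv_0}=0$. Then a regularized system has a smooth solution on
some interval $[0,\TT_*)$, where either $\TT_*=\infty$ or
\[
\sup_{0\leq t<\TT_*}\|U\|_{H^1(\Omega)}^2
+\int_0^{\TT_*}\|\nh U\|_{H^1(\Omega)}^2\,dt=\infty .
\]
\end{proposition}

The proof is given in section \ref{sec6}.

\section{Pressure and low order estimates}\label{sec3}

In this section and the next, $U$ is a smooth solution of a regularized
system on $\Omega\times[0,\TT]$. The constants depend only on $\lambda$,
$\Lambda$, and upper bounds for $\TT$ and $\|U_0\|_X$. With
$D_t=\partial_t+v\cdot\nh+w\ds$, equation \eqref{eqw} and the boundary
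condition give
\begin{equation}\label{transport}
\int_\Omega hD_tg=\frac d{dt}\int_\Omega hg .
\end{equation}
From \eqref{w} we have
\begin{equation}\label{wr}
N_r(w)\leq C\int_0^1\big(\|v\|_{r,M}+\|\nh v\|_{r,M}\big)d\sigma .
\end{equation}
We introduce two functions of $(x,t)$, namely
\[
F=\sup_{0<\sigma<1}|G(T)|,\qquad\Pi=|\nh p_s|+F .
\]

\begin{proposition}\label{low}
The following estimates hold.

{\rm(i)} Basic energy estimate:
\[
\sup_{0\leq t\leq\TT}\big(\|T\|_\infty^2+\|v\|_2^2\big)
+\int_0^\TT\big(\|\nh U\|_2^2+\|F\|_{2,M}^2\big)dt\leq C .
\]

{\rm(ii)} Pressure estimate:
$\displaystyle\int_0^\TT\|\Pi\|_{2,M}^2\,dt\leq C$.

{\rm(iii)} $L^q$ estimate:
$\displaystyle\sup_{0\leq t\leq\TT}\|v\|_q\leq C\sqrt q$ for all
$q\in[2,\infty)$, with $C$ independent of $q$.
\end{proposition}

\begin{proof}
(i) Multiply \eqref{eqT} by $h|T|^{q-2}T$ and use \eqref{transport}. This
shows that $\int_\Omega h|T|^q$ is nonincreasing, and letting $q\to\infty$
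gives $\|T\|_\infty\leq\|T_0\|_\infty$. The case $q=2$ also bounds
$\int_0^\TT\|\nh T\|_2^2\,dt$. By \eqref{G},
\[
F\leq C\Big(\|T_0\|_\infty+\int_0^1|\nh T|\,d\sigma\Big),
\]
which gives the bound on $F$. Next multiply \eqref{eqv} by $hv$. The
pressure term vanishes by \eqref{w}, and
\[
\frac12\frac d{dt}\int_\Omega h|v|^2+\lambda^2\|\nh v\|_2^2
\leq C\|F\|_{2,M}\|v\|_2 .
\]
The Gronwall inequality completes the proof of (i).

(ii) We put $V=hv$ and
\[
m=1+\|v\|_2^2+\|\nh v\|_2^2+\|F\|_{2,M}^2,\qquad S=\|\nh^2V\|_* .
\]
By (i), $\int_0^\TT m\,dt\leq C$. Also $\|\nh V\|_*\leq Cm^{1/2}$.

\textbf{Step 1: the pressure and the vertical velocity in terms of $S$.}
Multiplying \eqref{eqv} by $h$ and using \eqref{eqw}, we obtain
\begin{equation}\label{eqV}
\partial_tV+h\nh p_s=\dv(A\nh V)-\ds(hwv)-Q,
\end{equation}
where
\[
Q^i=\dv(hv^iv)+\dv(v^iA\nh h)+h\big(fv^\perp+G(T)\big)^i,\qquad i=1,2 .
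\]
By \eqref{S},
\begin{equation}\label{Q}
\|Q\|_2^2\leq C\big(\||v||\nh v|\|_2^2+\|v\|_4^4+m\big).
\end{equation}
The vertical average of \eqref{eqV} is
\[
\partial_t\overline V+\bar h\nh p_s=\overline{\dv(A\nh V)}-\overline Q .
\]
We take its $L^2(M)$ inner product with $\nh p_s$. The first term vanishes,
since $\dv\overline V=0$. By Lemma \ref{lem3} (iii) and (iv), the average of
$\dv(A\nh V)$ has $L^2(M)$ norm at most $C(S+m^{1/2})$. Therefore
\begin{equation}\label{Pi}
\|\Pi\|_{2,M}\leq C\big(S+m^{1/2}+\|Q\|_2\big).
\end{equation}

Differentiating $w=-h^{-1}\int_0^\sigma\dv V\,d\sigma'$ and using Lemma
\ref{lem3} (iii), we get $\|\nh w\|_2\leq C(S+m^{1/2})$. By \eqref{wr},
$N_2(w)\leq Cm^{1/2}$. Hence the first inequality in \eqref{in3} yields
\begin{equation}\label{wv}
\|wv\|_2^2\leq\|w\|_4^2\|v\|_4^2\leq Cm^{1/2}\big(S+m^{1/2}\big)\|v\|_4^2 .
\end{equation}

\textbf{Step 2: an energy inequality in the negative norm.}
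Apply $\partial_k$ to \eqref{eqV} and pair the result with $\partial_kV$ in
$(\cdot,\cdot)_*$. Integrating over $M$ and summing over $k=1,2$ gives
\[
\frac12\frac d{dt}\|\nh V\|_*^2=I_1+I_2+I_3,
\]
where
\begin{align*}
I_1&=\sum_k\int_M\big(\dv(A\nh\partial_kV+(\partial_kA)\nh V),
      \partial_kV\big)_*\,dx,\\
I_2&=-\sum_k\int_M\big(\partial_k(\ds(hwv)+Q),\partial_kV\big)_*\,dx,\\
I_3&=-\sum_k\int_M\big(h\nh\partial_kp_s+(\partial_kh)\nh p_s,
      \partial_kV\big)_*\,dx .
\end{align*}
In $I_1$ we integrate by parts by Lemma \ref{lem3} (v). We apply (iv) of
that lemma to $A\nh\partial_kV$, and (ii) to $(\partial_kA)\nh V$. This gives
\[
I_1\leq-\frac\lambda2S^2+Cm^{1/2}\big(S+m^{1/2}\big).
\]
Since $hwv$ vanishes at $\sigma=0,1$, parts (v) and (ii) give
\[
I_2\leq C\big(\|wv\|_2+\|Q\|_2\big)\big(S+m^{1/2}\big).
\]
By part (i), the first term in $I_3$ equals
$-\sum_k\int_M\nh\partial_kp_s\cdot\partial_k\overline V\,dx$, which is
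zero. Thus
\[
I_3\leq Cm^{1/2}\|\Pi\|_{2,M}.
\]
We insert \eqref{Q}, \eqref{Pi} and \eqref{wv}. The right-hand side of
\eqref{wv} is at most $\epsilon S^2+C_\epsilon m(1+\|v\|_4^4)$ for any
$\epsilon>0$. By the Young inequality we arrive at
\begin{equation}\label{neg}
\frac d{dt}\|\nh V\|_*^2+\frac\lambda2S^2
\leq C_1\||v||\nh v|\|_2^2+Cm\big(1+\|v\|_4^4\big).
\end{equation}

\textbf{Step 3: coupling with the $L^4$ estimate.}
For $q\geq2$, multiply \eqref{eqv} by $h|v|^{q-2}v$. Since $\Pi$ does not
depend on $\sigma$, the first inequality in \eqref{in1}, applied to
$|v|^{q-1}$, gives
\begin{multline}\label{Lq}
\frac1q\frac d{dt}\int_\Omega h|v|^q
+\lambda^2\int_\Omega|v|^{q-2}\Big(|\nh v|^2+(q-2)\big|\nh|v|\big|^2\Big)
\leq\Lambda\int_\Omega\Pi|v|^{q-1}\\
\leq C\|\Pi\|_{2,M}\int_\Omega
\Big(|v|^{q-1}+(q-1)|v|^{q-2}\big|\nh|v|\big|\Big),
\end{multline}
with $C$ independent of $q$. For $q=4$ the last integral is at most
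$Cm^{1/2}\|v\|_4^2$. We add to this case of \eqref{Lq} the inequality
\eqref{neg} multiplied by $\theta=\lambda^2/(2C_1)$. With
\[
E=\frac14\int_\Omega h|v|^4+\theta\|\nh V\|_*^2,
\]
the result is
\[
\frac{dE}{dt}+\frac{\lambda^2}2\||v||\nh v|\|_2^2+\frac{\theta\lambda}2S^2
\leq Cm^{1/2}\|v\|_4^2\|\Pi\|_{2,M}+Cm\big(1+\|v\|_4^4\big).
\]
By \eqref{Q}, \eqref{Pi} and the Young inequality, it follows that
\[
\frac{dE}{dt}+c\big(\||v||\nh v|\|_2^2+S^2\big)\leq Cm(1+E).
\]
Since $m$ is integrable and $E(0)\leq C$, we conclude that
\[
\sup_{0\leq t\leq\TT}\|v\|_4^4
+\int_0^\TT\big(\||v||\nh v|\|_2^2+S^2\big)dt\leq C .
\]
Together with \eqref{Q} and \eqref{Pi}, this proves (ii).

(iii) Let $y=(\int_\Omega h|v|^q)^{1/q}$. The dissipation in \eqref{Lq} is
at least $\lambda^2(q-1)\int_\Omega|v|^{q-2}|\nh|v||^2$. Moreover,
$\int_\Omega|v|^{q-j}\leq Cy^{q-j}$ for $j=1,2$, uniformly in $q$. By the
Young inequality,
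\[
\frac1q\frac d{dt}y^q\leq Cq\|\Pi\|_{2,M}^2\,y^{q-2}
+C\|\Pi\|_{2,M}\,y^{q-1}.
\]
Hence $\frac d{dt}y^2\leq Cq\|\Pi\|_{2,M}^2+y^2$. Since
$y(0)\leq C\|v_0\|_\infty$ and $\|v\|_q\leq Cy$, part (iii) follows from
(ii).
\end{proof}

\section{First order energy inequalities}\label{sec4}

We write $Z=\ds U=(u,\tau)$, where $u=\ds v$ and $\tau=\ds T$. Let $B$ be
the operator that acts as $A$ on the gradient of each velocity component and
as $K$ on the gradient of the temperature. We put
$\mathcal LU=h^{-1}\dv(hB\nh U)$ and
\[
\Phi(Z)=|Z|^2+|u|^4+\tau^4+\mu|u|^2\tau^2,\qquad\mu=\lambda/\Lambda .
\]
With $Y=1+|Z|^2$, we have
\begin{equation}\label{Phi}
cY|Z|^2\leq\Phi(Z)\leq CY|Z|^2,\qquad|\Phi'(Z)|\leq CY|Z|,\qquad
|\Phi''(Z)|\leq CY .
\end{equation}

\begin{proposition}\label{first}
The following inequalities hold on $[0,\TT]$.

{\rm(i)} Vertical derivative:
\begin{multline*}
\frac d{dt}\int_\Omega h\Phi(Z)+c\|\nh Z\|_2^2
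\leq C\big(1+\|U\|_\infty^2\big)\int_\Omega h\Phi(Z)\\
+C\|\nh U\|_2^2+C\|U\|_\infty\|Z\|_4^2\|\nh^2U\|_2 .
\end{multline*}

{\rm(ii)} Horizontal derivatives:
\begin{multline*}
\frac d{dt}\|\nh U\|_2^2+\lambda\|\nh^2U\|_2^2\\
\leq C\big(1+\|U\|_\infty^2\big)\big(1+\|\nh U\|_2^2+\|Z\|_4^4\big)
+C\|\Pi\|_{2,M}^2 .
\end{multline*}
\end{proposition}

\begin{proof}
(i) We differentiate \eqref{eqv} and \eqref{eqT} in $\sigma$, noting that
$\ds G(T)=\tau\nh\zeta-(\ds\zeta)\nh T$. This gives
\begin{equation}\label{eqZ}
D_tZ-\mathcal LZ=\dv\big((\ds B)\nh U\big)-(u\cdot\nh)U-(\ds w)Z+r,
\end{equation}
where $|r|\leq C(|Z|+|\nh U|)$ by \eqref{S}. Multiply \eqref{eqZ} by
$h\Phi'(Z)$ and integrate over $\Omega$.

The diffusion term becomes $\int_\Omega hJ$, with
$J=B\nh Z:\nh\Phi'(Z)$. A direct computation gives
\begin{align*}
J={}&\big(2+4|u|^2+2\mu\tau^2\big)\sum_{i=1}^2A\nh u^i\cdot\nh u^i\\
&+\big(2+4\tau^2+2\mu|u|^2\big)K\nh\tau\cdot\nh\tau\\
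&+2Aa\cdot a+2Kb\cdot b+\mu Aa\cdot b+\mu Kb\cdot a,
\end{align*}
where $a=\nh|u|^2$ and $b=\nh\tau^2$. Since $\mu\Lambda=\lambda$, the last
line is at least $2\lambda(|a|^2+|b|^2-|a||b|)\geq0$. Therefore
$J\geq2\mu\lambda Y|\nh Z|^2$.

To treat the right-hand side of \eqref{eqZ}, we note that \eqref{w} gives
\[
-h\ds w=\dv(hv)-\frac{\ds h}h\dv\int_0^\sigma hv\,d\sigma' .
\]
We integrate by parts in $x$ in each of the first three terms. In the second
and third terms this removes the derivative from $U$, from $hv$ and from
$\int_0^\sigma hv$. By \eqref{S} and \eqref{Phi}, the total contribution of
the right-hand side is at most
\[
C\int_\Omega Y\Big(|\nh U|+\big(1+\|U\|_\infty\big)|Z|\Big)
\big(|\nh Z|+|Z|\big).
\]
The Young inequality now yields
\[
\frac d{dt}\int_\Omega h\Phi(Z)+c\int_\Omega Y|\nh Z|^2
\leq C\big(1+\|U\|_\infty^2\big)\int_\Omega Y|Z|^2
+C\int_\Omega Y|\nh U|^2 .
\]
The last integral is at most $\|\nh U\|_2^2+\|Z\|_4^2\|\nh U\|_4^2$, and (i)
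follows from \eqref{in3}.

(ii) Multiply \eqref{eqv} and \eqref{eqT} by $-\Delta_Hv$ and $-\Delta_HT$,
respectively. Two integrations by parts give
\[
\int_\Omega\mathcal LU\cdot\Delta_HU
\geq\lambda\|\nh^2U\|_2^2-C\|\nh U\|_2\|\nh^2U\|_2 .
\]
Consequently,
\begin{multline*}
\frac12\frac d{dt}\|\nh U\|_2^2+\lambda\|\nh^2U\|_2^2\\
\leq C\|\nh^2U\|_2\Big(\big(1+\|U\|_\infty\big)\|\nh U\|_2+\|wZ\|_2
+\|v\|_2+\|\Pi\|_{2,M}\Big).
\end{multline*}
By \eqref{wr}, \eqref{in3} and the bound on $\|v\|_4$,
\begin{equation}\label{wZ}
\|wZ\|_2^2\leq C\big(\|v\|_4^2+\|\nh v\|_4^2\big)\|Z\|_4^2
\leq C\big(1+\|U\|_\infty\|\nh^2U\|_2\big)\|Z\|_4^2 .
\end{equation}
Applying the Young inequality twice, we obtain (ii).
\end{proof}

\section{A priori $H^1$ estimates and proof of the main theorem}\label{sec5}

We first combine the results of the last two sections.

\begin{proposition}\label{apriori}
Let $U$ be a smooth solution of a regularized system on
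$\Omega\times[0,\TT]$. Then
\begin{multline*}
\sup_{0\leq t\leq\TT}\big(\|U\|_{H^1(\Omega)}^2+\|\ds U\|_4^4\big)\\
+\int_0^\TT\Big(\|\nh U\|_{H^1(\Omega)}^2+\|U\|_\infty^2
+\|\partial_tU\|_2^2+\|\nh p_s\|_{2,M}^2\Big)dt\leq C,
\end{multline*}
where $C$ depends only on $\lambda$, $\Lambda$, and upper bounds for $\TT$
and $\|U_0\|_X$.
\end{proposition}

\begin{proof}
Set
\[
\mathcal A=e+\int_\Omega h\Phi(Z)+\|\nh U\|_2^2,\qquad
\mathcal B=\|\nh Z\|_2^2+\|\nh^2U\|_2^2 .
\]
We add the two inequalities of Proposition \ref{first}, and absorb the last
term of the first one by the Young inequality. This gives
\[
\mathcal A'+c\mathcal B\leq C\big(1+\|U\|_\infty^2\big)\mathcal A
+C\|\Pi\|_{2,M}^2 .
\]
Since $H^1(\Omega)\subset L^4(\Omega)$, we have
$\|U\|_{W^{1,4}(\Omega)}^2\leq C(\mathcal A+\mathcal B)$. Lemma \ref{lem2}
and Proposition \ref{low} (i), (iii) then imply
\[
1+\|U\|_\infty^2\leq C\log(\mathcal A+\mathcal B)
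=C\log\mathcal A+C\log(1+\mathcal B/\mathcal A).
\]
For every $\epsilon>0$ and $s\geq0$ we have
$\log(1+s)\leq\epsilon s+C_\epsilon$. Therefore
\begin{equation}\label{osgood}
\mathcal A'+\frac c2\mathcal B\leq C\mathcal A\log\mathcal A
+C\|\Pi\|_{2,M}^2 .
\end{equation}
In particular,
$(\log\mathcal A)'\leq C\log\mathcal A+C\|\Pi\|_{2,M}^2$. By Proposition
\ref{low} (ii), $\mathcal A$ is bounded on $[0,\TT]$. Integrating
\eqref{osgood} bounds $\int_0^\TT\mathcal B\,dt$, and hence
$\int_0^\TT\|U\|_\infty^2\,dt$. Finally, the equations and \eqref{wZ} give
the bound on $\partial_tU$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
\textbf{Existence.} Extend $h$, $\zeta$, $A$, $K$ and $U_0$ to even,
$2$-periodic functions of $\sigma$, and extend $A$ and $K$ evenly in $t$.
Let $J_\varepsilon$ denote convolution in all the variables with a smooth
probability kernel of width $\varepsilon$ that is even in $\sigma$. The
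bounds \eqref{S} involve at most one derivative in $\sigma$. They are
therefore preserved by the even extension and by $J_\varepsilon$. Thus the
mollified coefficients $h_\varepsilon=J_\varepsilon h$,
$\zeta_\varepsilon=J_\varepsilon\zeta$, etc., define a regularized system.

The data $U_0^\varepsilon=h_\varepsilon^{-1}J_\varepsilon(hU_0)$ are smooth
and even, and satisfy $\dv\overline{h_\varepsilon v_0^\varepsilon}=0$. They
are bounded in $X$ and converge to $U_0$ in $L^2(\Omega)$. By Propositions
\ref{loc} and \ref{apriori}, the corresponding solutions $U^\varepsilon$ are
global, and they obey the bounds of Proposition \ref{apriori} uniformly in
$\varepsilon$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence
converges to some $U$ in $C([0,\TT];L^2(\Omega))$ for every $\TT$. Since
$\|\nh g\|_2^2\leq\|g\|_2\|\Delta_Hg\|_2$, we also have
$\nh U^\varepsilon\to\nh U$ in $L^2(\Omega\times(0,\TT))$. It follows that
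$w^\varepsilon\to w$ in the same space, with $w$ given by \eqref{w}. Along a
further subsequence, $\ds U^\varepsilon$, $\partial_tU^\varepsilon$ and
$\nh p_s^\varepsilon$ converge weakly in $L^2$. The coefficients, together
with $\nh h_\varepsilon$, $\nh\zeta_\varepsilon$, $\ds\zeta_\varepsilon$ and
$\nh\ds\zeta_\varepsilon$, are bounded and converge a.e. Hence we can pass
to the limit in the equations, multiplied by $h_\varepsilon$, in the sense
of distributions. The limit inherits the bounds of Proposition
\ref{apriori}, and so it is a global strong solution.

\textbf{Uniqueness and stability.} Let $U$ and $\tilde U$ be strong
solutions. They belong to
$L^2(0,\TT;W^{1,4}(\Omega))\subset L^2(0,\TT;L^\infty(\Omega))$. Denote the
differences by $\hat U=U-\tilde U=(\hat v,\hat T)$, $\hat w$ and $\hat p_s$.
Then
\[
D_t\hat U-\mathcal L\hat U=-(\hat v\cdot\nh)\tilde U-\hat w\ds\tilde U
-\big(f\hat v^\perp+\nh\hat p_s+G(\hat T),0\big).
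\]
The regularity in Definition \ref{def} allows us to multiply by $h\hat U$
and to use \eqref{transport}. The pressure term vanishes. Let
$n=\|\hat U\|_2+\|\nh\hat U\|_2$, so that $\|G(\hat T)\|_2\leq Cn$. After an
integration by parts in $x$, the first term on the right contributes at most
$C\|\tilde U\|_\infty\|\hat U\|_2\,n$. By \eqref{in1} and \eqref{wr}, the
second term contributes at most
\[
CN_2(\hat w)\|\ds\tilde U\|_4[\hat U]
\leq C\|\ds\tilde U\|_4\|\hat U\|_2^{1/2}n^{3/2}.
\]
By the Young inequality,
\[
\frac d{dt}\int_\Omega h|\hat U|^2
\leq C\big(1+\|\tilde U\|_\infty^2+\|\ds\tilde U\|_4^4\big)
\int_\Omega h|\hat U|^2 .
\]
The coefficient on the right is integrable in time, which proves uniqueness.
The bounds of Proposition \ref{apriori} then give \eqref{stab}.
\end{proof}

\section{Appendix: smooth solutions of the regularized system}\label{sec6}

Here we prove Proposition \ref{loc}. All integrals and norms are taken over
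$M\times(\mathbb R/2\mathbb Z)$, and the constants may depend on higher
derivatives of the coefficients. We call a smooth $U=(v,T)$ admissible if it
is even in $\sigma$ and $\dv\overline{hv}=0$. In that case $w$ is odd and
periodic, and
\[
\mathcal N(U)=\mathcal LU-(v\cdot\nh)U-w\ds U-\big(fv^\perp+G(T),0\big)
\]
is even and periodic. We put
\begin{gather*}
X_k=\|U\|_{H^k},\qquad D_k=\big(X_k^2+\|\nh U\|_{H^k}^2\big)^{1/2},\\
\Gamma_k=X_kD_k+\sum_{j=1}^kD_j(X_{k+1-j}D_{k+1-j})^{1/2}(X_kD_k)^{1/2}.
\end{gather*}

\begin{lemma}\label{lemA}
For admissible $U$ and $k\geq2$,
\begin{gather}
X_k\|\mathcal N(U)\|_{H^{k-1}}\leq C\Gamma_k,\label{A1}\\
\sum_{|\alpha|\leq k}\int h\,\partial^\alpha\mathcal N(U)\cdot
\partial^\alpha U\leq-cD_k^2+C\Gamma_k .\label{A2}
\end{gather}
\end{lemma}

\begin{proof}
For any $g$ we have
$N_r(g)\leq C\int(\|g\|_{r,M}+\|\ds g\|_{r,M})\,d\sigma$, and the first term
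can be dropped if $g$ has zero mean in $\sigma$. We apply this to the
derivatives of $U$ and of $hw$. The latter have zero mean, and
$\ds(hw)=-\dv(hv)$. Using \eqref{in1}, we obtain for $j\geq1$
\begin{align}
N_4\big(\partial^\beta(v,w)\big)&\leq C(X_jD_j)^{1/2},
  &&|\beta|\leq j-1,\label{A3}\\
N_2(\partial^\beta w)+N_2(\nh\partial^\gamma U)&\leq CD_j,
  &&|\beta|\leq j,\quad|\gamma|\leq j-1 .\label{A4}
\end{align}
Also $[\partial^\gamma U]\leq C(X_jD_j)^{1/2}$ for $|\gamma|\leq j$.

The linear part of $\mathcal N(U)$ has $H^{k-1}$ norm at most $CD_k$. A
derivative of order at most $k-1$ of the nonlinear part is a sum of products
$\partial^\beta(v,w)\,\partial^\gamma U$, with $|\beta|=j-1$ and
$|\gamma|\leq k+1-j$ for some $1\leq j\leq k$. Thus \eqref{A1} follows from
\eqref{in2}, \eqref{A3} and $X_j\leq D_j$.

In \eqref{A2}, the linear part contributes at most $-cD_k^2+CX_kD_k$, by
ellipticity and one integration by parts in $x$. The term with
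$(v\cdot\nh+w\ds)\partial^\alpha U$ integrates to zero by \eqref{eqw}. The
remaining terms have the form
\[
\int h\,(\partial^\beta v\cdot\nh)\partial^{\alpha-\beta}U\cdot
\partial^\alpha U
\quad\text{or}\quad
\int h\,\partial^\beta w\;\ds\partial^{\alpha-\beta}U\cdot\partial^\alpha U,
\qquad0\neq\beta\leq\alpha .
\]
We estimate them by \eqref{in2} and \eqref{A4}. For the first type we take
$g_1=\nh\partial^{\alpha-\beta}U$ and $j=|\alpha-\beta|+1$. For the second
type we take $g_1=\partial^\beta w$ and $j=|\beta|$. In both cases
$1\leq j\leq k$, and the other factor of the product is a derivative of
order at most $k+1-j$. Each term is therefore at most $C\Gamma_k$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{loc}}]
Let $E_n$ be the space of trigonometric polynomials
$\phi=(\phi^v,\phi^T)$ of degree at most $n$ that are even in $\sigma$ and
satisfy $\dv\overline{\phi^v}=0$. We look for $U$ such that
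$\Xi=hU\in E_n$ and
\begin{equation}\label{gal}
\int\big(h^{-1}\partial_t\Xi-\mathcal N(U)\big)\cdot\phi=0
\qquad\text{for all }\phi\in E_n,
\end{equation}
where $\Xi(0)$ is the Fourier truncation of $hU_0$. This is a system of
ordinary differential equations with a positive definite mass matrix.

The space $E_n$ is invariant under $\partial^{2\alpha}$. Taking
$\phi=\partial^{2\alpha}\partial_t\Xi$ and using induction on $|\alpha|$, we
find
\[
\|\partial_t\Xi\|_{H^{k-1}}\leq C\|\mathcal N(U)\|_{H^{k-1}}.
\]
Next take $\phi=\sum_{|\alpha|\leq k}(-1)^{|\alpha|}\partial^{2\alpha}\Xi$,
and set
\[
\mathcal E_k=\sum_{|\alpha|\leq k}\int h^{-1}|\partial^\alpha\Xi|^2,
\]
which is comparable to $X_k^2$. Commuting $\partial^\alpha$ with $h^{-1}$
produces terms bounded by $C\|\partial_t\Xi\|_{H^{k-1}}X_k$. Commuting it
with $h$ produces the terms
$\int\partial^\alpha\mathcal N(U)\cdot[\partial^\alpha,h]U$, which are
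bounded by $C\|\mathcal N(U)\|_{H^{k-1}}X_k$ after one integration by parts.
Lemma \ref{lemA} therefore gives
$\mathcal E_k'+cD_k^2\leq C\Gamma_k$.

The summands of $\Gamma_k$ with $j=1$, with $j=k$, and with $1<j<k$ are at
most
\[
D_1X_kD_k,\qquad(X_1D_1X_k)^{1/2}D_k^{3/2},\qquad
D_{k-1}^{3/2}X_kD_k^{1/2},
\]
respectively. By the Young inequality,
\begin{equation}\label{Hk}
\mathcal E_k'+cD_k^2\leq C(1+X_1^2)(1+D_{k-1}^2)(1+\mathcal E_k),
\qquad k\geq2 .
\end{equation}

Since $D_1\leq CX_2$, the case $k=2$ gives
$\mathcal E_2'+cD_2^2\leq C(1+\mathcal E_2)^3$. This bounds $X_2$ and
$\int D_2^2\,dt$, uniformly in $n$, on an interval $[0,t_*]$ whose length
depends only on an upper bound for $\|U_0\|_{H^2}$ and on the coefficients.
By induction on $k$, \eqref{Hk} bounds every $X_k$ on the same interval. The
time derivatives are then bounded as well. Hence a subsequence converges in
$C([0,t_*];H^k)$ for every $k$. The limit satisfies \eqref{gal} for all
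$\phi\in\bigcup_nE_n$. This means that
$\partial_tU-\mathcal N(U)=(-\nh p_s,0)$ for some $p_s(x,t)$, so that $U$ is
a smooth solution.

Repeating the construction, we obtain a smooth solution on $[0,\TT_*)$,
where $X_2$ is unbounded if $\TT_*<\infty$. This solution satisfies
\eqref{gal} for all smooth even $\phi$ with $\dv\overline{\phi^v}=0$, and
so it also satisfies \eqref{Hk}. If $\TT_*<\infty$, $X_1$ is bounded and
$D_1\in L^2(0,\TT_*)$, then \eqref{Hk} with $k=2$ bounds $X_2$. This is a
contradiction, and the proposition follows.
\end{proof}

\end{document}
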